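\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\COL}[1]{\##1\mbox{-}\mathsf{Col}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\SAT}{\#\mathrm{SAT}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\Wit}{\#\mathsf{Wit}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\leap}{\leq_{\mathsf{AP}}}
\newcommand{\nleap}{\not\leq_{\mathsf{AP}}}
\newcommand{\eqap}{\equiv_{\mathsf{AP}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Approximately Counting $H$-Colourings Has No Trichotomy\\ Unless $\UP$ Reduces to $\BIS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, Goldberg and Jerrum proved that approximately counting $H$-colourings is $\BIS$-hard whenever $H$ has no trivial components. Several related families of problems split into three classes: those with an FPRAS, those equivalent to $\BIS$, and those equivalent to $\SAT$. We show that $H$-colouring problems are much richer. For every $\mathsf{NP}$ search problem with unique witnesses there is a graph $H$, without trivial components, whose approximate counting problem is equivalent to that search problem and $\BIS$ taken together. Integer factoring is one example. Hence, unless all of $\UP$ reduces to $\BIS$, there are infinitely many pairwise incomparable $H$-colouring problems. For counting constraint satisfaction problems over finite domains the $\BIS$ term can be removed, so no finite classification exists unless $\UP\subseteq\BPP$. Our graphs have two components, and the connected case remains open.
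\end{abstract}

\section{Introduction}

Independent sets, proper colourings and many hard-constraint models of statistical physics are all described by a list of the pairs of colours that may appear on an edge. A central aim in approximate counting is to understand how this list determines the complexity of the model.

Formally, fix a graph $H$, with loops allowed. An \emph{$H$-colouring} of a simple graph $G$ is a map $V(G)\to V(H)$ that sends edges to edges. We write $\COL{H}(G)$ for the number of such maps and $\COL{H}$ for the problem of computing it. A \emph{randomised approximation scheme} receives an instance and $\varepsilon>0$, and with probability at least $3/4$ returns the answer to within a factor $e^{\pm\varepsilon}$. It is an FPRAS if its running time is polynomial in the instance size and $1/\varepsilon$. Following \cite{DGGJ}, $A\leap B$ means that $A$ has a polynomial-time approximation scheme of this kind when it may call, with inverse-polynomial accuracy, any approximation scheme for $B$. We write $A\eqap B$ if there are reductions in both directions.

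Deciding and exact counting both obey dichotomies. Call a connected graph \emph{trivial} if it is a clique with all loops or a loopless complete bipartite graph. Dyer and Greenhill \cite{DG} proved that $\COL{H}$ can be solved exactly in polynomial time if all components of $H$ are trivial, and is $\#\mathsf{P}$-complete otherwise. Hell and Ne\v{s}et\v{r}il \cite{HN} proved the dichotomy for the decision problem. Both results extend to all constraint languages over finite domains \cite{BulatovCount,BulatovDec,Zhuk}.

For approximation, Dyer, Goldberg, Greenhill and Jerrum \cite{DGGJ} identified three classes: problems with an FPRAS, problems equivalent to $\SAT$, and problems equivalent to $\BIS$, the problem of counting independent sets in bipartite graphs. Every problem in $\#\mathsf P$ reduces to $\SAT$. The status of $\BIS$ is open; Liu and Yin \cite{LY} recently approximated it in time $\exp(\widetilde O(n^{1/3}))$. These three classes exhaust Boolean counting constraint satisfaction \cite{DGJ}, list $H$-colourings \cite{GGJlist}, and retractions to square-free graphs \cite{FGZ2}. For $H$-colourings themselves, the main general result is due to Galanis, Goldberg and Jerrum \cite{GGJ}, building on \cite{GKP}:
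\begin{equation}\label{eq:ggj}
\text{if no component of $H$ is trivial, then }\BIS\leap\COL{H}.
\end{equation}
Above $\BIS$, only partial classifications are known \cite{Kelk,GJtrees,FGZ2}. Some trees $H$ give problems equivalent to the ferromagnetic Potts model \cite{GJtrees}, which is not known to lie in any of the three classes. This leaves two questions.
\begin{itemize}
\item Is every $H$-colouring problem covered by \eqref{eq:ggj} equivalent to $\BIS$ or to $\SAT$? Would finitely many further classes be enough?
\item Does the Boolean trichotomy of \cite{DGJ}, or any finite classification, extend to larger domains?
\end{itemize}
We answer these questions negatively, under hypotheses about unambiguous nondeterminism.

An \emph{unambiguous verifier} is a polynomial-time predicate $\mathcal V(x,w)$ on binary strings, with a polynomial $\pi$, such that every $x$ has at most one \emph{witness} $w$, meaning a string with $|w|=\pi(|x|)$ and $\mathcal V(x,w)$ true. The languages with such verifiers form the class $\UP$ \cite{Valiant}. Let $\Wit(\mathcal V)$ be the problem that takes strings $(x,u)$ and asks for the number of witnesses of $x$ with prefix $u$. The answer is $0$ or $1$, so approximating it is the same as computing it, and is equivalent to finding the witness or reporting that there is none. Finally, an instance of $A\oplus B$ is an instance of $A$ or of $B$, together with a bit saying which. Our main result is unconditional.

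\begin{theorem}\label{thm:main}
For every unambiguous verifier $\mathcal V$ there is a graph $H$ with exactly two components, neither of them trivial, such that
\[\COL{H}\ \eqap\ \BIS\oplus\Wit(\mathcal V).\]
\end{theorem}

For example, the sorted list of prime factors of an integer is a unique witness, and it can be checked in polynomial time \cite{AKS}. So there is a fixed graph $H$ for which approximately counting $H$-colourings is exactly as hard as solving both $\BIS$ and factoring.

Say that \emph{$\UP$ reduces to $\BIS$} if $\Wit(\mathcal V)\leap\BIS$ for every unambiguous verifier $\mathcal V$. This would give a randomised polynomial-time reduction from factoring to approximating $\BIS$. If $\BIS$ has an FPRAS, it would give $\UP\subseteq\BPP$.

\begin{theorem}\label{thm:many}
Unless $\UP$ reduces to $\BIS$, there is an infinite family of graphs $H$ without trivial components whose problems $\COL{H}$ are pairwise incomparable under $\leap$. In particular, none of these problems is equivalent to $\BIS$ or to $\SAT$.
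\end{theorem}

Some hypothesis is needed here: if $\BIS\eqap\SAT$, then all problems covered by \eqref{eq:ggj} are equivalent. For a finite set $\Gamma$ of relations on a finite domain, let $\CSP(\Gamma)$ be the problem of counting the assignments that satisfy a given list of constraints from $\Gamma$. In this setting $\BIS$ disappears from the statement.

\begin{theorem}\label{thm:csp}
For every unambiguous verifier $\mathcal V$ there is a finite set $\Gamma$ of binary relations on a finite domain with $\CSP(\Gamma)\eqap\Wit(\mathcal V)$. Unless $\UP\subseteq\BPP$, there are infinitely many problems $\CSP(\Gamma)$ that are pairwise incomparable under $\leap$.
\end{theorem}

These results do not determine the complexity of $\BIS$. They also do not exclude a trichotomy for \emph{connected} graphs $H$, since the proof depends on a competition between two components.

\section{Hidden components versus exposed components}\label{sec:idea}

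This section is informal, and no proof depends on it. Suppose that $H$ is the disjoint union of $H_0$ and $H_1$. For connected $G$,
\[\COL{H}(G)=\COL{H_0}(G)\,\bigl(1+R(G)\bigr),\qquad\text{where }R(G)=\frac{\COL{H_1}(G)}{\COL{H_0}(G)}.\]
Goldberg, Kelk and Paterson \cite[Section 7]{GKP} observed that an easy component can hide a hard one. In their example $H_0$ is a triangle with loops and $H_1$ encodes independent sets, so $R(G)\le(2/3)^{|V(G)|}$. At the other extreme, if $R$ can be made exponentially large, one expects the full hardness of $H_1$ to be exposed.

We work at the boundary between these two situations. We arrange that $R(G)\le1$ for every connected $G$, so that only an additive approximation of $R(G)$ is needed. On graphs that encode an input to $\mathcal V$, the ratio is close to $1$ if there is a witness and close to $0$ if there is none. The component $H_0$ is $\BIS$-easy. The difficulty is that $G$ is arbitrary and need not encode anything.

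\subsection{Charging for defects}

We would like $G$ to contain grids whose $H_1$-colourings are computations of $\mathcal V$. Tableaux have long been used in this way to show that extensions of constraint satisfaction capture $\mathsf{NP}$ \cite{FV}. However, no target graph can force $G$ to contain a particular edge, since deleting an edge never destroys a colouring. Instead, we make each missing edge benefit $H_0$ more than $H_1$. We also reward $H_1$ for each square of a grid that closes up correctly. Every local defect then multiplies $R$ by a small constant.

\subsection{Private checkers}

A constant factor per defect does not suffice for a single tableau. One defect could disable the final test of the verifier and make every string a witness. We therefore store each symbol of the tableau in a separate vertex, its \emph{owner}, and give each owner a private copy of the entire grid. Every copy reads its symbols from the owners. If an owner's copy has no defect, unambiguity determines that owner's symbol. So each defect releases only a bounded number of symbols, and the charge for the defect pays for them.

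\section{Proof Outline}\label{sec:outline}

The proof passes through graphs whose vertices have prescribed roles. Given a finite set $T$ of \emph{types} with a symmetric irreflexive \emph{compatibility} relation, a \emph{typed graph} is a simple graph with a type at each vertex, such that adjacent vertices have compatible types. We allow the empty graph. Fix an unambiguous verifier $\mathcal V$ for the rest of the paper; constants may depend on it.

\begin{lemma}\label{lem:typed}
There are a set of types $T$, a compatibility relation, and a function $\rho$ from typed graphs to $[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] With an oracle for $\Wit(\mathcal V)$, the value $\rho(X)$ can be computed to additive error $\varepsilon$ in time polynomial in $|V(X)|$ and $1/\varepsilon$.
\item[(ii)] From an instance $(x,u)$ of $\Wit(\mathcal V)$ one can construct in polynomial time a connected typed graph $X$, with at least one edge, such that $\rho(X)$ is the answer to $(x,u)$.
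\end{enumerate}
\end{lemma}

An \emph{implication graph} has vertex set $\{0,1\}^k$ and is specified by a set of pairs $(i,i')\in[k]^2$, where $[k]=\{1,\dots,k\}$. Vertices $c$ and $c'$ are adjacent if $c_i\le c'_{i'}$ and $c'_i\le c_{i'}$ for each of these pairs. This is a special case of a construction of Focke, Goldberg and \v{Z}ivn\'y \cite{FGZ1,FGZ2}. The all-zero vertex has a loop, so every graph has a colouring by it. The next two lemmas concern the particular $T$ and $\rho$ built in the proof of Lemma~\ref{lem:typed}.

\begin{lemma}\label{lem:graph}
There are an implication graph $E$, a graph $H$ with exactly two components, neither of them trivial, and a constant $Q$ with the following property. A polynomial-time rule declares each $E$-colouring $\varphi$ of a graph to be admissible or not, and assigns a typed graph $X_\varphi$ to each admissible $\varphi$. Put $\rho_\varphi=\rho(X_\varphi)$ if $\varphi$ is admissible and $\rho_\varphi=0$ otherwise. Then every connected graph $G$ with $n\ge2$ vertices satisfies
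\begin{equation}\label{eq:formula}
\COL{H}(G)=Q^{4n}\,\COL{E}(G)\,\bigl(1+\Ex[\rho_\varphi]\bigr),
\end{equation}
where $\varphi$ is a uniformly random $E$-colouring of $G$.
\end{lemma}

\begin{lemma}\label{lem:pin}
From a non-empty typed graph $X$ one can construct in polynomial time a connected graph $G$ with at least two vertices such that, with probability at least $9/10$, a uniformly random $E$-colouring $\varphi$ of $G$ is admissible and has $X_\varphi=X$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:typed}, \ref{sec:graph} and~\ref{sec:pin}. We also use Lemma~\ref{lem:imp} below, which says that a $\BIS$ oracle suffices for counting and sampling $E$-colourings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $H$ from Lemma~\ref{lem:graph}. As usual, we make the failure probabilities of subroutines negligible by taking medians.

First we show that $\COL{H}\leap\BIS\oplus\Wit(\mathcal V)$. The count is multiplicative over the components of $G$, so we may assume that $G$ is connected and has an edge. By Lemma~\ref{lem:imp} we can approximate $\COL{E}(G)$, and we can sample $\varphi$ with total variation error $\varepsilon/30$. By Lemma~\ref{lem:typed}(i) we can compute $\rho_\varphi\in[0,1]$ with error $\varepsilon/30$. Averaging $O(\varepsilon^{-2})$ samples gives $\Ex[\rho_\varphi]$ with additive error $\varepsilon/10$. Since $1+\Ex[\rho_\varphi]\ge1$, equation \eqref{eq:formula} gives the required relative approximation.

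Conversely, $\BIS\leap\COL{H}$ by \eqref{eq:ggj}, and hence $\COL{E}\leap\COL{H}$. Given $(x,u)$, construct $X$ by Lemma~\ref{lem:typed}(ii) and then $G$ by Lemma~\ref{lem:pin}. If the answer to $(x,u)$ is $1$, then $\Ex[\rho_\varphi]\ge9/10$. If it is $0$, then $\Ex[\rho_\varphi]\le1/10$. By \eqref{eq:formula}, estimates of $\COL{H}(G)$ and $\COL{E}(G)$ with relative error $1/100$ distinguish these cases. Thus $\Wit(\mathcal V)\leap\COL{H}$.
\end{proof}

\section{Tools from implications and tilings}\label{sec:tools}

\begin{lemma}\label{lem:imp}
Let $E$ be an implication graph. Then $\COL{E}\leap\BIS$. Moreover, with an approximation oracle for $\BIS$, an $E$-colouring of $G$ can be sampled within total variation distance $\varepsilon$ of uniform, in time polynomial in $|V(G)|$ and $1/\varepsilon$.
\end{lemma}
\begin{proof}
The $E$-colourings of $G$ are the solutions of a system of constraints $y\le y'$ on Boolean variables, one variable for each vertex and coordinate. Counting the solutions of such systems reduces to $\BIS$, even if constraints $y=0$ and $y=1$ are also allowed \cite{DGJ}. We can therefore sample the variables one at a time from estimates of their conditional probabilities, as in \cite{JVV}.
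\end{proof}

Let $\Lambda=\{0,1,\#,?,\sqcup\}$. A \emph{picture} is a triple $(a,b,y)$ with $a,b\ge2$ and $y\in\Lambda^a$. Its \emph{positions} are the pairs $(i,j)\in[a]\times[b]$, where $i$ increases to the right and $j$ increases upwards. The \emph{descriptor} of $(i,j)$ records the letter $y_i$ and which of the equations $i=1$, $i=a$, $j=1$, $j=b$ hold.

A \emph{tiling system} consists of a finite set $\Sigma$ of tiles, a set of allowed tiles for each descriptor, and relations $\mathrm{Hor},\mathrm{Ver}\subseteq\Sigma^2$. A \emph{tiling} of a picture gives each position an allowed tile, so that each (left, right) pair of neighbours is in $\mathrm{Hor}$ and each (lower, upper) pair is in $\mathrm{Ver}$. The next lemma is the standard tableau construction.

\begin{lemma}\label{lem:tiles}
There is a tiling system with the following properties.
\begin{enumerate}
\item[(i)] Every picture has at most one tiling.
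\item[(ii)] With an oracle for $\Wit(\mathcal V)$, one can find the tiling of $(a,b,y)$, or learn that there is none, in time polynomial in $ab$.
\item[(iii)] From $(x,u)$ one can construct in polynomial time a picture whose number of tilings is the answer to $(x,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a deterministic one-tape machine confined to $a$ tape squares, with the two end squares marked. Initially square $i$ holds $y_i$, and each square holding ``$?$'' also holds a guessed bit. The machine scans the whole tape and rejects unless $y=x\,\#\,u\,\#\,?^{\pi(|x|)}\,\sqcup^k$ for some binary strings $x,u$ and some $k\ge0$. It then accepts if the guessed string $w$ has prefix $u$ and satisfies $\mathcal V(x,w)$. It rejects if the test fails or needs more space. After halting it stays in the same configuration. For every $y$, at most one guess leads to acceptance.

Write successive configurations in rows $1,\dots,b$, recording the state at the position of the head. The symbol at $(i,j+1)$ is a fixed function of the symbols at $(i-1,j)$, $(i,j)$ and $(i+1,j)$, where a border symbol is used outside the picture. Take such triples of symbols as the tiles. Let $\mathrm{Hor}$ say that two triples overlap consistently. Let $\mathrm{Ver}$ say that the middle entry of the upper triple is the value of the function on the lower triple. The sets of allowed tiles enforce the border, a legal initial symbol in row $1$, and the absence of a non-accepting state in row $b$.

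Tilings now correspond bijectively to guesses that are accepted within $b-1$ steps. This proves (i). For (ii), check the form of $y$, find the witness of $x$ bit by bit with the oracle, and simulate the machine. For (iii), take $k$ and $b$ to be sufficiently large polynomials in $|x|+|u|$.
\end{proof}

\section{Proof of Lemma~\ref{lem:typed}}\label{sec:typed}

\subsection{Types and demands}

A \emph{mark} consists of a sign in $\{-,0,+\}$, a residue in $\mathbb Z_3$, a letter in $\Lambda$, and one of the words \emph{first}, \emph{inner}, \emph{last}. For marks $\xi,\xi'$, write $\xi\to\xi'$ if
\begin{itemize}
\item $\xi$ is not last and $\xi'$ is not first,
\item the residue of $\xi'$ is one more than that of $\xi$, and
\item the pair of signs is $(-,-)$, $(-,0)$, $(0,+)$ or $(+,+)$.
\end{itemize}
A \emph{cell type} is a pair $(\xi,\eta)$ of marks, called its column mark and row mark. It is \emph{central} if both signs are $0$. Its descriptor consists of the letter of $\xi$ and the information about which of $\xi,\eta$ are first or last. The set $T$ consists of the cell types and one further type $o$.

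If $\xi\to\xi'$, we say that $(\xi',\eta)$ is to the \emph{right} of $(\xi,\eta)$, and that the latter is to the \emph{left} of the former. \emph{Above} and \emph{below} are defined in the same way, with the column mark fixed. Because of the residues, at most one of these four relations holds for any ordered pair of types. Two cell types are compatible if one of the relations holds, and $o$ is compatible with every cell type. In a typed graph, vertices of type $o$ are \emph{owners} and the others are \emph{cells}. Every edge between two cells has a well-defined direction.

Each type has some \emph{demands}, which are non-empty subsets of $T$. A cell type $(\xi,\eta)$ demands
\begin{itemize}
\item the set of types to its right, unless $\xi$ is last, and the set of types to its left, unless $\xi$ is first;
\item the set of types above it, unless $\eta$ is last, and the set of types below it, unless $\eta$ is first;
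\item the set $\{o\}$.
\end{itemize}
The type $o$ has one demand, the set of central types. A demand $D$ of a vertex is \emph{met} if the vertex has a neighbour with type in $D$. A vertex with an unmet demand is \emph{deficient}. For a typed graph $X$, let $U(X)$ be the number of pairs consisting of a vertex and one of its unmet demands.

List all demands and all singleton subsets of $T$, without repetition, as $D_2,\dots,D_m$, and put $D_1=\emptyset$. With $\Sigma$ as in Lemma~\ref{lem:tiles}, define
\[Q=(2|\Sigma|^2)^5,\qquad \omega=\max\bigl\{m+2,\ \lceil17\log_2Q\rceil\bigr\}.\]

\subsection{The function $\rho$}

A \emph{labelling} of $X$ gives each vertex a tile. Each cell must receive a tile allowed by its descriptor, and the following \emph{edge conditions} must hold: horizontal edges satisfy $\mathrm{Hor}$, vertical edges satisfy $\mathrm{Ver}$, and an owner has the same tile as each of its neighbours. Let $N(X)$ be the number of labellings.

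Let $\kappa\in\mathbb Z_3^2$ and $e\in\{0,1\}^2$. A cell, or its type, has \emph{role $e$ for $\kappa$} if
\begin{itemize}
\item its pair of residues is $\kappa+e$,
\item its column mark is not last when $e_1=0$, and is not first when $e_1=1$, and
\item its row mark satisfies the same condition with respect to $e_2$.
\end{itemize}
A cell has at most one role for each $\kappa$, and has a role for at most four values of $\kappa$. Let $X_\kappa$ be the subgraph induced by the cells that have a role for $\kappa$. Let $\mathcal C(X)$ be the collection of components of the nine graphs $X_\kappa$. Define
\begin{equation}\label{eq:rho}
\rho(X)=N(X)\;2^{-\omega U(X)}\prod_{C\in\mathcal C(X)}Q^{4-|C|}.
\end{equation}

The definitions give the following fact, together with its analogue in the vertical direction.
\begin{quote}
$(*)$ A cell with role $(0,e_2)$ for $\kappa$ demands a right neighbour, and all its right neighbours have role $(1,e_2)$ for $\kappa$. A cell with role $(1,e_2)$ demands a left neighbour, and all its left neighbours have role $(0,e_2)$.
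\end{quote}
Call $C\in\mathcal C(X)$ a \emph{square} if it has at most four vertices and none of them is deficient. By $(*)$, a square has exactly one vertex of each role, and these are joined like the corners of a unit square of a grid. A vertex is \emph{bad} if it is deficient or lies in a member of $\mathcal C(X)$ that is not a square. Otherwise it is \emph{good}. Let $\beta$ be the number of bad vertices and $\delta$ the number of deficient vertices, so $\delta\le\beta$.

\begin{lemma}\label{lem:charge}
$2^{-\omega U(X)}\prod_{C\in\mathcal C(X)}Q^{4-|C|}\le Q^{-\beta/5}$.
\end{lemma}
\begin{proof}
A square contributes $1$ to the product. If $|C|\ge5$, then $4-|C|\le-|C|/5$. Any other non-square contains a deficient vertex and satisfies $4-|C|\le4-|C|/5$. At most $4\delta$ members of $\mathcal C(X)$ contain a deficient vertex, and the sizes of the non-squares add up to at least $\beta-\delta$. Hence
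\[\sum_{C}(4-|C|)\le-\frac{\beta-\delta}5+16\delta\le-\frac\beta5+17\delta.\]
Finally, $U(X)\ge\delta$ gives $2^{-\omega U(X)}\le Q^{-17\delta}$.
\end{proof}

\subsection{Each defect releases few tiles}

\begin{lemma}\label{lem:seeds}
$N(X)\le|\Sigma|^{2\beta}$. With an oracle for $\Wit(\mathcal V)$, the number $N(X)$ can be computed in time $|\Sigma|^{2\beta}\,\mathrm{poly}(|V(X)|)$.
\end{lemma}
\begin{proof}
We begin with a uniqueness property.
\begin{quote}
$(**)$ A good cell $v$ has exactly one neighbour $v'$ in each direction that it demands. Moreover, $v$ is the only neighbour of $v'$ in the opposite direction.
\end{quote}
By symmetry, suppose that $v$ demands a right neighbour. Its row mark is not both first and last, so $v$ has role $(0,0)$ or $(0,1)$ for some $\kappa$. By $(*)$, the component of $v$ in $X_\kappa$ contains all right neighbours of $v$ and all their left neighbours. This component is a square, so it has one vertex of each role. This proves $(**)$.

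An \emph{outward walk} starts at a central cell, takes zero or more steps that are all to the right or all to the left, and then takes zero or more steps that are all upwards or all downwards. It is \emph{sound} if all its cells, except possibly the last, are good.

We claim that each cell $v$ is the end of at most one sound outward walk, over all starting cells. The signs of $v$ determine whether the walk has any steps, and the direction of its last step. Indeed, a non-zero row sign specifies a vertical step; otherwise a non-zero column sign specifies a horizontal step; otherwise there are no steps. By $(**)$, the preceding cell is then determined too. The claim follows by induction on the length of the walk.

Call a central cell \emph{intact} if every outward walk from it ends at a good cell. If a central cell is not intact, then a shortest outward walk from it to a bad cell is sound. By the claim, at most $\beta$ central cells are not intact.

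Now let $v$ be intact. All outward walks from $v$ are sound, so they have distinct ends. By $(**)$, the horizontal ones trace out a single row of cells through $v$, which runs from a first column mark to a last column mark. Suppose that this row, or a row already constructed above it, has a row mark that is not last. Then each cell of the row has a unique upper neighbour, which is again the end of an outward walk from $v$. Two consecutive cells of the row have roles $(0,0)$ and $(1,0)$ for some $\kappa$, and lie in a square. Their upper neighbours are the other two corners of this square, so they are also horizontal neighbours. We thus obtain the next row. The same argument works downwards, and both processes stop because the ends of the walks are distinct.

The result is a map from the positions of a picture $(a,b,y)$ to the cells of $X$ that preserves descriptors and directions. Here $y$ is read from the column marks, and $ab\le|V(X)|$. Every labelling of $X$ pulls back to a tiling of this picture. By Lemma~\ref{lem:tiles}(i), all labellings therefore give $v$ the same tile. By Lemma~\ref{lem:tiles}(ii), we can find this tile with the oracle, or learn that $N(X)=0$.

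Let $S$ consist of the deficient vertices and the central cells that are not intact, so $|S|\le2\beta$. An owner outside $S$ has the same tile as an adjacent central cell. A cell outside $S$ has the same tile as an adjacent owner. A labelling is therefore determined by its values on $S$ and on the intact cells. This proves the bound. To compute $N(X)$, try each assignment of tiles to $S$, extend it by these rules, and test whether the result is a labelling.
\end{proof}

\subsection{Completing the proof}

Lemmas~\ref{lem:charge} and~\ref{lem:seeds}, with the choice of $Q$, give
\[0\le\rho(X)\le|\Sigma|^{2\beta}Q^{-\beta/5}=2^{-\beta}\le1.\]
For part (i), compute $\beta$. If $2^{-\beta}\le\varepsilon$, output $0$. Otherwise $|\Sigma|^{2\beta}$ is polynomial in $1/\varepsilon$, and Lemma~\ref{lem:seeds} lets us evaluate \eqref{eq:rho} exactly.

For part (ii), let $(a,b,y)$ be the picture given by Lemma~\ref{lem:tiles}(iii). For each position $(i_0,j_0)$, take a copy of the $a\times b$ grid. In this copy, the column mark of $(i,j)$ has the sign of $i-i_0$, residue $i\bmod3$ and letter $y_i$. It is first if $i=1$, last if $i=a$, and inner otherwise. Row marks are defined in the same way from $j$, $j_0$ and $b$, with letter $\sqcup$. For each position, add one owner and join it to the cell at that position in every copy.

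The resulting typed graph $X$ is connected. All its demands are met, and $\mathcal C(X)$ consists of the unit squares of the grids. Hence $\rho(X)=N(X)$. The owners force all copies to carry the same tiles, so $N(X)$ is the number of tilings of the picture. This proves Lemma~\ref{lem:typed}.\qed

\section{Proof of Lemma~\ref{lem:graph}}\label{sec:graph}

\subsection{The graph $E$}

For $j\in[m]$, define the positive integers
\[\lambda_j=(4^j-1)\,\omega,\qquad\mu_j=\bigl(j+\tfrac12\bigr)(4^j-2)\,\omega.\]
A vertex $c$ of $E$, which we call a \emph{colour}, has a bit $\sigma_j(c)$ and three blocks of bits
\[z_j(c)\in\{0,1\}^{\omega},\qquad r_j(c)\in\{0,1\}^{\lambda_j},\qquad s_j(c)\in\{0,1\}^{\mu_j}\]
for each $j\in[m]$. Write $\one$ for an all-ones block. Colours $c$ and $c'$ are adjacent if the following hold for all $j$, and also hold with $c$ and $c'$ exchanged:
\begin{equation}\label{eq:adj}
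\sigma_j(c)=1\ \Longrightarrow\ z_j(c')=\one,\qquad\qquad
r_j(c)\ne0\ \Longrightarrow\ \sigma_j(c')=1\text{ and }s_j(c')=\one.
\end{equation}
These conditions are conjunctions of inequalities between single bits, so $E$ is an implication graph. The blocks $z_j$ will detect unmet demands. The blocks $r_j$ and $s_j$ are there for Lemma~\ref{lem:pin}.

The \emph{signal} of $c$ is the vector $\sigma(c)=(\sigma_1(c),\dots,\sigma_m(c))$. For $t\in T$, let $\chi(t)\in\{0,1\}^m$ have a $1$ in position $j$ exactly when $t\in D_j$. The vectors $\chi(t)$ are distinct and non-zero, and their first coordinates are $0$. A colour \emph{has type $t$} if its signal is $\chi(t)$. It is \emph{idle} if it has no type.

An $E$-colouring $\varphi$ of $G$ is \emph{admissible} if
\begin{itemize}
\item adjacent vertices with non-idle colours have compatible types,
\item every non-idle vertex has $r_j=0$ for all $j$, and
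\item every idle neighbour of a non-idle vertex has signal $0$.
\end{itemize}
In this case $X_\varphi$ is the typed graph induced by the non-idle vertices. Neither admissibility nor $X_\varphi$ depends on the blocks $z_j$.

\subsection{The graph $H$}

Let $H_0$ be obtained from $E$ by replacing each colour with $Q^4$ copies. Two copies are adjacent exactly when their colours are adjacent.

In $H_1$, each idle colour again has $Q^4$ copies. A colour $c$ of type $t$ is discarded unless $r_j(c)=0$ for all $j$, and $z_j(c)=\one$ whenever $D_j$ is a demand of $t$. Let $k(t)\le4$ be the number of $\kappa$ for which $t$ has a role, with $k(o)=0$. If $c$ is not discarded, it has one copy for each choice of
\begin{itemize}
\item a tile, which must be allowed by the descriptor of $t$ if $t\ne o$,
\item a \emph{tag} in $[Q^4]$ for each of the $k(t)$ values of $\kappa$, and
\item an index in $[Q^{4-k(t)}]$.
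\end{itemize}
Two vertices of $H_1$ are adjacent if their colours are adjacent in $E$ and one of the following holds:
\begin{itemize}
\item both colours are idle;
\item one colour has signal $0$;
\item the colours have compatible types, the tiles satisfy the edge condition for these types, and the tags agree at every $\kappa$ for which both are defined.
\end{itemize}
Let $H$ be the disjoint union of $H_0$ and $H_1$, with all vertices that have no neighbour removed.

We check that each $H_i$ contributes one non-trivial component. Let $c_0$ be the colour with signal $0$ and with $r_j=0$, $z_j=\one$ and $s_j=\one$ for all $j$. In $H_i$, a copy of $c_0$ is adjacent to every vertex whose $r$-blocks are zero. If $h$ has a neighbour $h'$ in $H_i$, then setting the $r$-blocks of $h'$ to zero gives another neighbour of $h$ in $H_i$. So every remaining vertex of $H_i$ lies in the component of the copies of $c_0$. This component has a loop. It also contains copies of the two idle colours obtained from $c_0$ by setting $\sigma_1=1$ and by setting $z_1=0$. These are not adjacent, so the component is not trivial.

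\subsection{Counting the colourings}

Let $G$ be connected with $n\ge2$ vertices. Then
\[\COL{H}(G)=\COL{H_0}(G)+\COL{H_1}(G),\qquad\COL{H_0}(G)=Q^{4n}\,\COL{E}(G).\]
An $H_1$-colouring projects to an admissible $E$-colouring $\varphi$ with the following additional property.
\begin{quote}
$(\dagger)$ Each non-idle vertex has $z_j=\one$ whenever $D_j$ is one of its demands.
\end{quote}
Conversely, let $\varphi$ be admissible and satisfy $(\dagger)$, and write $X=X_\varphi$. We count the $H_1$-colourings that project to $\varphi$. The tiles must form a labelling of $X$. For each $\kappa$, the tags must be constant on each component of $X_\kappa$. The indices and the copies of idle colours are unconstrained. The values $k(t)$, summed over the vertices of $X$, add up to $\sum_{C\in\mathcal C(X)}|C|$. So the number of these $H_1$-colourings is
\begin{equation}\label{eq:lifts}
N(X)\;Q^{4|\mathcal C(X)|}\;Q^{4n-\sum_C|C|}=Q^{4n}\,N(X)\prod_{C\in\mathcal C(X)}Q^{4-|C|}.
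\end{equation}

Now take $\varphi$ uniformly at random and condition on everything except the $z$-blocks. Suppose that $\varphi$ is admissible. By \eqref{eq:adj}, the $z$-blocks are independent. The block $z_j$ at $v$ equals $\one$ if a neighbour of $v$ has $\sigma_j=1$, and is uniform otherwise. If $v$ is non-idle, admissibility implies that its neighbours with $\sigma_j=1$ are exactly its neighbours in $X$ with type in $D_j$. Hence $(\dagger)$ holds with conditional probability $2^{-\omega U(X)}$. Combining this with \eqref{eq:lifts} and \eqref{eq:rho} gives
\[\COL{H_1}(G)=Q^{4n}\,\COL{E}(G)\,\Ex[\rho_\varphi].\]
This proves \eqref{eq:formula}.\qed

\section{Proof of Lemma~\ref{lem:pin}}\label{sec:pin}

As in \cite{DGGJ,GKP,GGJ}, we control colours by using the dominant phases of large complete bipartite graphs. Let $X$ have $n$ vertices, and let $t_v$ be the type of $v$. For a sufficiently large integer constant $K$, put
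\[M=2\cdot4^mKn,\qquad L=KMn.\]
For $v\in V(X)$, define $S_0(v)=M$, $S_{m+1}(v)=0$ and, for $j\in[m]$,
\[S_j(v)=\begin{cases}\frac32\,4^{-j}M&\text{if }t_v\in D_j,\\[2pt] \frac12\,4^{-j}M&\text{otherwise.}\end{cases}\]
These are integers, and they strictly decrease as $j$ increases.

For each $p\in[m+1]$, add to $X$ a complete bipartite graph with sides $A_p$ and $B_p$, where $|A_p|=pL$ and $|B_p|=L$. Join each $v\in V(X)$ to $S_{p-1}(v)-S_p(v)$ vertices of $A_p$, using no vertex of $A_p$ twice. This is possible because $L\ge Mn$. The resulting graph $G$ is connected and has polynomial size. Each $v\in V(X)$ has $M$ neighbours outside $X$, and exactly $S_j(v)$ of them lie in sets $A_p$ with $p>j$.

We will show that, with probability at least $9/10$, the signals are as follows:
\begin{equation}\label{eq:target}
\sigma=0\text{ on every }A_p,\qquad
\sigma=(\underbrace{1,\dots,1}_{p-1},0,\dots,0)\text{ on }B_p,\qquad
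\sigma=\chi(t_v)\text{ at }v\in V(X).
\end{equation}
This suffices. The signals on $A_p$ and $B_p$ are zero or begin with a $1$, so they are idle. The idle neighbours of a vertex of $X$ have signal $0$, and by \eqref{eq:adj} they force its $r$-blocks to be zero. So $\varphi$ is admissible and $X_\varphi=X$.

The conditions \eqref{eq:adj} for different $j$ involve disjoint sets of bits. Fix $j$, and call $(\sigma_j,s_j)$ the \emph{state} of a vertex. A state is \emph{low} if $\sigma_j=0$, and \emph{high} if $\sigma_j=1$ and $s_j=\one$. Of the $2^{\mu_j+1}$ states, $2^{\mu_j}$ are low and one is high. Summing over the blocks $z_j$ and $r_j$ shows that an assignment of states has probability proportional to $\prod_{v\in V(G)}g(v)$, where
\[g(v)=\begin{cases}2^{\omega}&\text{if all neighbours of $v$ are low,}\\ 2^{\lambda_j}&\text{if all neighbours of $v$ are high,}\\ 1&\text{otherwise.}\end{cases}\]

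\medskip\noindent\textbf{Step 1: the complete bipartite graphs.}
Consider first the reference distribution in which the edges meeting $X$ are ignored and $g=1$ on $X$. Its weights differ from the true weights in at most $(M+1)n$ factors. For each such factor, the ratio of the true value to the reference value ranges over an interval whose ends differ by a factor $2^{\lambda_j}$. So the true probability of any event is at most $2^{\lambda_j(M+1)n}$ times its reference probability.

In the reference distribution, the states on different sides are independent. Let $Y$ be a side and $Y'$ the side opposite to it. The assignments to $Y$ have total weight
\[W_{\mathrm{low}}=2^{\mu_j|Y|+\omega|Y'|},\qquad W_{\mathrm{high}}=2^{\lambda_j|Y'|},\qquad W_{\mathrm{rest}}\le2^{(\mu_j+1)|Y|},\]
according as all states are low, all are high, or neither holds. Since $|Y|\le(m+1)|Y'|$ and $\omega\ge m+2$, we have $W_{\mathrm{rest}}\le2^{-L}W_{\mathrm{low}}$. Also,
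\[\log_2\frac{W_{\mathrm{high}}}{W_{\mathrm{low}}}=(4^j-2)\,\omega\,\Bigl(|Y'|-\bigl(j+\tfrac12\bigr)|Y|\Bigr).\]
This is at least $L$ if $Y=B_p$ with $p>j$. It is at most $-L$ if $Y=B_p$ with $p\le j$, and also if $Y=A_p$. Let $\mathcal E$ be the event that every $B_p$ with $p>j$ is entirely high and every other side is entirely low. Each side violates this with reference probability at most $2\cdot2^{-L}$. Therefore
\begin{equation}\label{eq:step1}
\Pr(\mathcal E\text{ fails})\le4(m+1)\,2^{\lambda_j(M+1)n-L}.
\end{equation}

\medskip\noindent\textbf{Step 2: the vertices of $X$.}
Condition on any states outside $X$ that satisfy $\mathcal E$. The states on $X$ then have probability proportional to $\prod_{v\in V(X)}h(v)g(v)$, where $h(v)$ is the product of $g$ over the neighbours of $v$ outside $X$. Explicitly,
\[h(v)=\begin{cases}2^{\lambda_jS_j(v)}&\text{if $v$ is high,}\\ 2^{\omega(M-S_j(v))}&\text{if $v$ is low,}\\ 1&\text{otherwise.}\end{cases}\]
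The first exponent minus the second is $\omega(4^jS_j(v)-M)$. This equals $\omega M/2$ if $t_v\in D_j$, and $-\omega M/2$ otherwise. The second exponent is itself at least $\omega M/2$.

So, if $v$ has the wrong value of $\sigma_j$, we can multiply $h(v)$ by at least $2^{\omega M/2}$ by moving $v$ to a fixed state with the correct value: the high state if $t_v\in D_j$, and a low state otherwise. Every vertex of $X$ has a low neighbour, so $g\in\{1,2^\omega\}$ on $X$. The move therefore changes $\prod_{V(X)}g$ by a factor of at most $2^{\omega n}$. At most $2^{\mu_j+1}$ assignments are moved to any one assignment. Hence
\begin{equation}\label{eq:step2}
\Pr(\sigma_j\text{ is wrong at }v\mid\mathcal E)\le2^{\mu_j+1+\omega n-\omega M/2}.
\end{equation}

Sum \eqref{eq:step1} over $j\in[m]$, and sum \eqref{eq:step2} over $j\in[m]$ and $v\in V(X)$. If $K$ is large enough, the total is at most $1/10$ for every $n\ge1$. This establishes \eqref{eq:target}.\qed

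\section{Proof of Theorem~\ref{thm:many}}\label{sec:ladner}

We use Ladner's delayed diagonalisation \cite{Ladner}, which Bordewich \cite{Bordewich} adapted to approximate counting. We include the argument because the problems that it produces must again come from unambiguous verifiers.

\begin{lemma}\label{lem:split}
Let $A=\Wit(\mathcal V)$ and $B\in\#\mathsf P$, and suppose that $A\nleap B$. Then there are unambiguous verifiers $\mathcal V_0,\mathcal V_1$ such that the problems $A^{(e)}=\Wit(\mathcal V_e)$ satisfy
\[A\eqap A^{(0)}\oplus A^{(1)},\qquad A\nleap A^{(0)}\oplus B,\qquad A\nleap A^{(1)}\oplus B.\]
\end{lemma}
\begin{proof}
An \emph{answer table} for a counting problem $C$ assigns to each query $(y,k)$, with $k\ge1$ in unary, an integer within $C(y)/k$ of $C(y)$. A randomised polynomial-time oracle machine \emph{succeeds with $C$} if, for every answer table and every instance of $A$, it outputs the correct value with probability at least $2/3$.

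We have $A\leap C$ if and only if some machine succeeds with $C$. In one direction, an answer table is an approximation scheme, and the output of the reduction can be rounded to $0$ or $1$. In the other, we take medians of calls to an approximation scheme, round them, and reuse the answer when a query is repeated. Except with small probability, this supplies an answer table that is independent of the machine's coins. Repetition then boosts the probability of success. Note also that whether a machine fails on a given instance can be decided from finitely many values of $C$, since only finitely many entries of a table matter and each has finitely many possible values.

Enumerate the clocked machines as $\mathcal M_0,\mathcal M_1,\dots$. We will define a non-decreasing function $f\colon\mathbb N\to\mathbb N$ that is computable in time polynomial in its argument. For $e\in\{0,1\}$, let $\mathcal V_e(x,w)$ hold when $\mathcal V(x,w)$ holds and $f(|x|)\not\equiv e\pmod2$. These verifiers are unambiguous, and $A\eqap A^{(0)}\oplus A^{(1)}$.

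Set $f(0)=0$. To define $f(n+1)$, write $f(n)=2i+e$ with $e\in\{0,1\}$. Run $n$ steps of a fixed exhaustive search for an instance on which $\mathcal M_i$ fails with $A^{(e)}\oplus B$. The search may read $f(0),\dots,f(n)$, and is abandoned if it needs a later value. Put $f(n+1)=f(n)+1$ if a failure is found, and $f(n+1)=f(n)$ otherwise.

Suppose that $f$ is eventually equal to $2i+e$. Then no failure is ever found, so $\mathcal M_i$ succeeds with $A^{(e)}\oplus B$. But $A^{(e)}$ is then non-zero on only finitely many instances, so $A\leap B$, a contradiction. Hence $f$ takes every value, and each machine fails with each of the two oracles.
\end{proof}

\begin{lemma}\label{lem:antichain}
If $B\in\#\mathsf P$ and $\Wit(\mathcal V)\nleap B$, then there are problems $C_0,C_1,\dots$, each of the form $\Wit(\mathcal V')$ for an unambiguous verifier $\mathcal V'$, such that $C_k\nleap B\oplus C_i$ whenever $i\ne k$.
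\end{lemma}
\begin{proof}
Let $A_0=\Wit(\mathcal V)$ and $B_0=B$. Given that $A_k\nleap B_k$, use Lemma~\ref{lem:split} to split $A_k$ into two problems $C_k$ and $A_{k+1}$. Put $B_{k+1}=B_k\oplus C_k$. Then $A_{k+1}\nleap B_{k+1}$, since otherwise $A_k\leap C_k\oplus B_k$. So the construction can continue. Similarly, $C_k\nleap A_{k+1}\oplus B_k$. For $i<k$ we have $C_i\leap B_k$, and for $i>k$ we have $C_i\leap A_{k+1}$. Thus $B\oplus C_i\leap A_{k+1}\oplus B_k$ for all $i\ne k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $\UP$ does not reduce to $\BIS$, apply Lemma~\ref{lem:antichain} with $B=\BIS$. The problems $\BIS\oplus C_k$ are pairwise incomparable. By Theorem~\ref{thm:main}, each is equivalent to $\COL{H}$ for some $H$ without trivial components. If one of them were equivalent to $\BIS$, it would reduce to all the others. If one were equivalent to $\SAT$, all the others would reduce to it.
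\end{proof}

\section{Proof of Theorem~\ref{thm:csp}}\label{sec:csp}

In a constraint satisfaction problem, the names of the relations can carry the types. So we need only the $z$-blocks from Section~\ref{sec:graph}.

The domain is a disjoint union $\Omega_0\cup\Omega_1$. An element of $\Omega_0$ consists of blocks $z_1,\dots,z_m\in\{0,1\}^\omega$ and an index in $[Q^4]$. An element of $\Omega_1$ consists of a type $t$, blocks $z_1,\dots,z_m$ with $z_j=\one$ whenever $D_j$ is a demand of $t$, and a tile, tags and an index as in $H_1$. For each ordered pair $(t,t')$ of compatible types, $\Gamma$ has a relation $R_{t,t'}$. It contains $(d,d')$ if
\begin{itemize}
\item $d$ and $d'$ lie in the same set $\Omega_i$;
\item $z_j(d)=\one$ whenever $t'\in D_j$, and $z_j(d')=\one$ whenever $t\in D_j$;
\item when $i=1$, the types of $d$ and $d'$ are $t$ and $t'$, their tiles satisfy the edge condition, and their tags agree wherever both are defined.
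\end{itemize}

It suffices to consider connected instances with at least one constraint. Let there be $n$ variables. A solution takes all its values in $\Omega_0$ or all in $\Omega_1$. The number of solutions in $\Omega_0$ is $Z_0=Q^{4n}2^{\omega F}$, where $F$ is the number of blocks that no constraint forces to be $\one$. This can be computed in polynomial time.

If the constraints assign two different types to some variable, there are no solutions in $\Omega_1$. Otherwise the instance defines a typed graph $X$. The number of choices for the blocks in $\Omega_1$ is then $2^{\omega(F-U(X))}$, and the number of choices for the tiles, tags and indices is given by \eqref{eq:lifts}. So the total number of solutions is
\[Z_0\,\bigl(1+\rho(X)\bigr).\]
Lemma~\ref{lem:typed}(i) now gives $\CSP(\Gamma)\leap\Wit(\mathcal V)$. Every connected typed graph with an edge arises from an instance, so Lemma~\ref{lem:typed}(ii) gives the reverse reduction.

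If $\UP\not\subseteq\BPP$, then some problem $\Wit(\mathcal V)$ has no FPRAS. Apply Lemma~\ref{lem:antichain} with $B$ a constant function, and realise each $C_k$ as a problem $\CSP(\Gamma)$. These problems are pairwise incomparable.\qed

\end{document}
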